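\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, tikz}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cartier}{Cartier's Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GPerm}{\operatorname{GPerm}}

\allowdisplaybreaks[1]

\begin{document}

\title{A New Operation Preserving the Graph Permanent and the Feynman Period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crump, DeVos and Yeats showed that the graph permanent shares the symmetries of the Feynman period under completion, planar duality and the Schnetz twist. More symmetries have been found since, but none of them relates the $\phi^4$ graph $P_{8,30}$ to $P_{8,36}$, or $P_{8,31}$ to $P_{8,35}$, although the graphs in each pair are conjectured to have equal periods.

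We introduce an operation, the exchange, which interchanges two subgraphs attached to opposite sides of a three-page book of quadrangulations. We prove that it preserves the graph permanent, the extended graph permanent at every odd prime, and the period. For primitive $\phi^4$ graphs it also preserves the Hepp bound, the Martin sequence and the $c_2$ invariant at primes. Both pairs above are related by an exchange, which proves the two conjectured identities.
\end{abstract}

\section{Introduction}

Deleting a vertex from a connected 4-regular graph $\Gamma$ leaves a graph $G$ with $|E(G)|=2(|V(G)|-1)$, called a \emph{decompletion} of $\Gamma$. Such a graph is a 4-point Feynman diagram of scalar $\phi^4$ theory. When it has no subdivergences it is called \emph{primitive}, and its Feynman integral has a finite residue, the \emph{period} (see Section~\ref{periods}). A basic problem is to decide from the graphs alone when two periods agree.

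Crump, DeVos and Yeats \cite{CDY} approached this problem through the \emph{graph permanent}, a residue of the permanent of a stack of incidence matrices. Their main theorem states that it obeys the period identities of \cite{BK,Census}: it is independent of the deleted vertex, it is unchanged by planar duality and by the Schnetz twist, and it factors over 3-vertex cuts. Crump \cite{Crump} extended both the invariant and these symmetries to every odd prime. Panzer and Yeats \cite{PY} then showed that the extended graph permanent (up to signs) and the $c_2$ invariant at primes are determined by one integer sequence, the \emph{Martin sequence}, which has the same symmetries. So does Panzer's \emph{Hepp bound} \cite{Hepp}. The list of period preserving operations has also grown. It now includes the Fourier split \cite{HSSY}, the five-twist \cite{Five}, and an identity coming from the self-duality of three-point integrals \cite{Self}.

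These operations do not account for all the observed coincidences. In the notation of \cite{Census}, the first exceptions are the eight-loop pairs
\[ \{P_{8,30},P_{8,36}\} \qquad\text{and}\qquad \{P_{8,31},P_{8,35}\}. \]
Within each pair, computation shows that the Hepp bounds agree \cite{Hepp}, that the extended graph permanents agree for primes up to $41$ \cite{Crump}, and that the Martin sequences agree in their first eight terms \cite{PY}. Equality of the whole Martin sequences is posed as an open problem in \cite{PY}. Equality of the periods is recorded as a conjecture in \cite[Equation~(46)]{Self}, where Schnetz notes that $P_{8,35}$ and $P_{8,36}$ do not transform under any known identity.

In this paper we add the following operation to the main theorem of \cite{CDY}. Take three plane graphs whose bounded faces are quadrilaterals, each with a top, a left, a bottom and a right corner. Bind them into a book by identifying the three tops and identifying the three bottoms. Attach a graph $X$ to the three left corners and a graph $X'$ to the three right corners. Subject to a few counting conditions (Definitions~\ref{book} and~\ref{exchange}), we call the interchange of $X$ and $X'$ an \emph{exchange}. Neither $X$ nor $X'$ needs to be planar. We prove the following.

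\begin{theorem*} Suppose that $G$ and $G'$ differ by an exchange.
\begin{itemize}
\item The graph permanents of $G$ and $G'$ are equal, and so are their extended graph permanents at every odd prime (Theorem~\ref{permthm}).
\item The periods of $G$ and $G'$ are equal. In particular, if one of the graphs is primitive then so is the other (Theorem~\ref{periodthm}).
\end{itemize}
Suppose also that $G$ and $G'$ are primitive decompletions of 4-regular graphs on at least six vertices.
\begin{itemize}
\item They have the same Hepp bound, the same Martin sequence, and the same $c_2$ invariant at every prime (Corollary~\ref{allinvariants}).
\end{itemize}
Finally, the exchange relates graphs which the earlier operations do not.
\begin{itemize}
\item The graphs $P_{8,30}$ and $P_{8,36}$ have decompletions which differ by an exchange, and so do $P_{8,31}$ and $P_{8,35}$ (Corollary~\ref{eightloops}).
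\end{itemize}
\end{theorem*}

\noindent In particular, the two conjectured period identities hold, as do the corresponding identities of Martin sequences.

The proofs describe flows by potentials on the faces of the pages, and then invert the potentials. For a single planar piece this inversion is the dual conformal symmetry familiar in physics \cite{DHSS}. It underlies Schnetz's five-twist \cite{Five}, which is the closest earlier operation to ours. We also borrow from the theory of graphical functions \cite{GF} the idea of describing a three-terminal subgraph by the shape of a triangle. The new step is a choice of coordinates in which all three pages can be inverted at once, with the effect that the shapes belonging to $X$ and $X'$ trade places.

It is conjectured in \cite{CDY} that equal periods force equal graph permanents. We do not settle this. In Section~\ref{trees} we show that it holds when the periods agree in all of the dimensions $4,8,12,\ldots$, and this is how we reach the Hepp bound and the Martin sequence. That argument rests on a formula announced by Panzer in joint work with Brown \cite{Talk}, for which we supply a proof.

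\section{A three-page construction}

Our graphs are connected, and may have loops and parallel edges. Every edge carries a fixed orientation, which it keeps when graphs are glued together. A \emph{flow} assigns an element of an abelian group to each edge so that the net outflow at every vertex is zero. We write $h_X=|E(X)|-|V(X)|+1$.

\begin{definition} A \emph{page} is a plane graph in which every bounded face has length four, together with a division of the anticlockwise walk around the outer face into four consecutive walks, the \emph{margins}. The first margin runs from the \emph{top} corner to the \emph{left} corner, the second from there to the \emph{bottom} corner, the third from there to the \emph{right} corner, and the fourth back to the top. A margin may have length zero, but the top and bottom must be distinct vertices. \end{definition}

For example, a path from top to bottom is a page with no bounded faces, and its left and right corners may be any of its vertices. Three pages are shown in Figure~\ref{pages}.

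\begin{definition}\label{book} A \emph{book} $\B$ is obtained from three disjoint pages $H_1,H_2,H_3$ by identifying their tops and identifying their bottoms. Let $\ell_{ij}$ be the length of the $j^\text{th}$ margin of $H_i$. The book is \emph{balanced} if there are integers $\ell_1,\ell_2,\ell_3$ and $L$ such that
\begin{align*}
\ell_{i1}+\ell_{i2}=\ell_{i3}+\ell_{i4}&=\ell_i &&\text{for } i=1,2,3,\\
\ell_{1j}+\ell_{2j}+\ell_{3j}&=L &&\text{for } j=1,2,3,4.
\end{align*}
\end{definition}

\begin{definition}\label{exchange} A \emph{cap} for a balanced book $\B$ is a connected graph $X$, with an ordered list of three distinct vertices called \emph{terminals}, such that
\[ |E(X)|=2|V(X)|+L-8. \]
Given caps $X$ and $X'$, form $\B(X,X')$ from the disjoint union of $\B$, $X$ and $X'$ by identifying, for each $i$, the $i^\text{th}$ terminal of $X$ with the left corner of $H_i$ and the $i^\text{th}$ terminal of $X'$ with the right corner of $H_i$. We say that $\B(X,X')$ and $\B(X',X)$ \emph{differ by an exchange}. \end{definition}

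\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.85, v/.style={circle,fill,inner sep=1.6pt}]
\begin{scope}
\node[v,label=above:$x_3$] (t) at (0,3) {};
\node[v,label=right:$d$] (d) at (0,2) {};
\node[v,label=above:$x_1$] (l) at (-0.9,1) {};
\node[v,label=above:$x_1'$] (r) at (0.9,1) {};
\node[v,label=below:$c$] (b) at (0,0) {};
\draw (t)--(d)--(l)--(b)--(r)--(d);
\draw[dashed] (l)--(-1.8,1) (r)--(1.8,1);
\node at (0,-1.1) {$(2,1,1,2)$};
\end{scope}
\begin{scope}[xshift=4.8cm]
\node[v,label=above:$x_3$] (t) at (0,3) {};
\node[v,label=left:$x_2'$] (r) at (0,2) {};
\node[v,label=right:$x_2$] (l) at (0,1) {};
\node[v,label=below:$c$] (b) at (0,0) {};
\draw (t)--(r)--(l)--(b);
\draw[dashed] (l)--(-1.2,1) (r)--(1.2,2);
\node at (0,-1.1) {$(2,1,2,1)$};
\end{scope}
\begin{scope}[xshift=9cm]
\node[v,label=above:$x_3$] (t) at (0,3) {};
\node[v,label=left:$x_3'$] (r) at (0,1.5) {};
\node[v,label=below:$c$] (b) at (0,0) {};
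\draw (t)--(r)--(b);
\draw[dashed] (t)--(-1.2,3) (r)--(1.2,1.5);
\node at (0,-1.1) {$(0,2,1,1)$};
\end{scope}
\end{tikzpicture}
\caption{The pages of a balanced book with $L=4$, and their margin lengths. Dashed lines mark the left corners $x_i$ and the right corners $x_i'$.}
\label{pages}
\end{figure}

Let $b_i$ be the number of bounded faces of $H_i$. Counting the sides of edges in a page, and rewriting the condition on a cap, we get
\begin{equation}\label{counts}
|E(H_i)|=2b_i+\ell_i,\qquad \ell_1+\ell_2+\ell_3=2L,\qquad |E(X)|=2h_X+6-L.
\end{equation}

We now describe the flows on $\B(X,X')$. Draw a ray from each corner of $H_i$ to infinity, cutting the outer face into four parts, one along each margin. These four parts and the bounded faces are the \emph{regions} of $H_i$. A \emph{potential} on $H_i$ gives a group element $z_{ij}$ to the region along the $j^\text{th}$ margin, and an element $z_f$ to each bounded face $f$. It induces a value on each edge, namely the potential on the right of the edge minus the potential on its left. The values carried outward by the left, right and top rays are then
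\[ u_i=z_{i1}-z_{i2},\qquad u_i'=z_{i3}-z_{i4},\qquad w_i=z_{i4}-z_{i1}. \]

\begin{lem}\label{flows} Fix spanning trees of $X$ and $X'$. Flows on $\B(X,X')$ correspond bijectively to the following data:
\begin{itemize}
\item a potential on each page, up to adding a constant on that page, such that $\sum_i u_i=\sum_i u_i'=\sum_i w_i=0$;
\item arbitrary values on the edges of $X$ and $X'$ outside the spanning trees.
\end{itemize}
The values on the edges of $X$ are integer linear combinations of $u_1$, $u_2$ and the values outside its tree, with coefficients depending only on the cap $X$ and its tree. The same holds for $X'$, with $u_1',u_2'$ in place of $u_1,u_2$. \end{lem}

\begin{proof} Replace the identifications by twelve new edges, which we call links. That is, join the three tops to a new vertex, join the three bottoms to a second new vertex, and join each left or right corner to its terminal. The first six links form two disjoint stars, and each of the other six has an end which meets no other link. So the links form a forest, and contracting them gives a bijection on flows.

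Consider a page with its four links. Conservation at the vertices of the page says precisely that we have a flow on the plane graph obtained by joining the far ends of the links at a single vertex. The flows on a connected plane graph are the differences of potentials on its faces, and the potential is unique up to a constant.

Conservation at the new top vertex is the condition $\sum w_i=0$. As $X$ is connected, the inflows $u_i$ at its terminals extend to its edges if and only if $\sum u_i=0$. The values outside the spanning tree may then be chosen freely, and they determine the rest linearly. The same applies to $X'$. Conservation at the one remaining vertex follows from conservation at all the others. \end{proof}

Thus $u_1,u_2,u_1',u_2',w_1,w_2$, the differences $z_f-z_{i1}$ for bounded faces $f$ of $H_i$, and the values outside the two trees are the coordinates with respect to a basis of the integer flows. There are $6+b_1+b_2+b_3+h_X+h_{X'}$ of them, and by \eqref{counts} this is half the number of edges. We therefore have the following.

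\begin{corollary} The graph $G=\B(X,X')$ has $|E(G)|=2(|V(G)|-1)$. \end{corollary}

\section{Birational Interpretation}

Let $G$ have $n+1$ vertices and $2n$ edges, so that $h_G=n$. Let $M$ be its signed incidence matrix with one row deleted, and let $p=2r+1$ be an odd prime.

\begin{definition}[\cite{CDY,Crump}] Arrange copies of $M$ in $2r$ block rows and $r$ block columns. The permanent of this square matrix modulo $p$ is denoted $\GPerm^{[p]}(G)$. The sequence of these residues is the \emph{extended graph permanent}, and $\pm\GPerm^{[3]}(G)$ is the \emph{graph permanent}. \end{definition}

Choose coordinates $x_1,\ldots,x_n$ with respect to a basis of the integer flows on $G$. The value $\phi_e$ of a flow on the edge $e$ is a linear form in these coordinates, and we set
\[ F_G=\prod_{e\in E(G)}\phi_e . \]
The next lemma appears for $p=3$ in \cite[Section~5]{CDY}, and the general case is essentially the computation used for duality in \cite{Crump}. We write $[x^k]$ for the coefficient of $x_1^k\cdots x_n^k$.

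\begin{lem}\label{coefficient} If $x_1,\ldots,x_n$ are the values on the edges outside a spanning tree, then
\[ \GPerm^{[p]}(G)\equiv(-1)^{n(r+1)}\,[x^{p-1}]\,F_G^{\,r}\pmod p. \]
\end{lem}

\begin{proof} The columns of $M$ indexed by the tree form a matrix of determinant $\pm1$. So $M$ can be brought to the form $[\,I\,|\,R\,]$ by interchanging rows, negating rows, and adding integer multiples of one row to another. Perform these operations in all $p-1$ block rows at once. The first two do not alter the permanent, as $p-1$ is even, and the third does not alter it modulo $p$ by \cite[Corollary~6]{CDY}.

For any $n\times kn$ matrix $N$, the permanent of $k$ stacked copies of $N$ is $k!^n[t^k]\prod_j(N^Tt)_j$. Since $(2r)!\equiv-1\pmod p$, this gives
\[ \GPerm^{[p]}(G)\equiv(-1)^n[t^{2r}]\prod_i t_i^r\prod_j(R^Tt)_j^r=(-1)^n[t^r]\prod_j(R^Tt)_j^r. \]
The $r\times r$ array of copies of $R$ has the same permanent as its transpose, and so $[t^r]\prod_j(R^Tt)_j^r=[x^r]\prod_i(Rx)_i^r$. Finally, the flows are the vectors $(-Rx,x)$, so that $F_G=(-1)^n\prod_i(Rx)_i\prod_j x_j$. \end{proof}

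Let $K=\F_p(x_1,\ldots,x_n)$. The $n$-forms of $K$ make up a one-dimensional vector space $\Omega_K^n$ over $K$, spanned by $dx=dx_1\wedge\cdots\wedge dx_n$. We attach to $G$ the element
\[ \theta_G=\frac{F_G}{(dx)^2} \]
of the dual of $\Omega_K^n\otimes_K\Omega_K^n$. A change of integer basis has determinant $\pm1$, so $\theta_G$ does not depend on the basis. To allow nonlinear changes of coordinates we need a classical result; see \cite{Cartier} or \cite[Theorem~7.2]{Katz}.

\begin{cartier} There is an additive map $\mathcal{C}:\Omega_K^n\to\Omega_K^n$, depending only on the field $K$, with the following properties. For $g\in K$ we have $\mathcal{C}(g^p\omega)=g\,\mathcal{C}(\omega)$. For any $x_1,\ldots,x_n$ which generate $K$, and any $m\in\mathbb{Z}^n$,
\[ \mathcal{C}\Big(x^m\frac{dx}{x_1\cdots x_n}\Big)=\begin{cases} x^{m/p}\,\dfrac{dx}{x_1\cdots x_n}&\text{if $p$ divides every $m_i$,}\\ 0&\text{otherwise.}\end{cases} \]
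\end{cartier}

\begin{prop}\label{birational} Let $G$ and $G'$ each have $n+1$ vertices and $2n$ edges. If a birational substitution over $\F_p$ carries $\theta_{G'}$ to $\theta_G$, then $\GPerm^{[p]}(G)=\GPerm^{[p]}(G')$. \end{prop}

\begin{proof} Take coordinates $x$ for $G$ and $x'$ for $G'$ as in Lemma~\ref{coefficient}. The substitution makes $x'$ a second system of generators of $K$. If $dx'=J\,dx$, then the hypothesis reads $F_{G'}=J^2F_G$, and hence
\[ F_{G'}^{\,r}\,dx'=J^pF_G^{\,r}\,dx. \]
Each monomial of $x_1\cdots x_nF_G^{\,r}$ has degree $np$ and has all its exponents positive. These exponents are all divisible by $p$ only when they all equal $p$. Thus $\mathcal{C}(F_G^{\,r}dx)=c\,dx$, where $c=[x^{p-1}]F_G^{\,r}$, and likewise $\mathcal{C}(F_{G'}^{\,r}dx')=c'\,dx'$. Applying $\mathcal{C}$ to the displayed equation gives $c'\,dx'=Jc\,dx$. So $c=c'$, and Lemma~\ref{coefficient} completes the proof. \end{proof}

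\section{Invariance Under the Exchange}

We treat the permanent first, since there the change of variables takes place in a commutative field. We then carry out the same argument with matrices to handle the period, and finally specialize to decompleted 4-regular graphs.

\subsection{The graph permanent}

\begin{theorem}\label{permthm} If $G$ and $G'$ differ by an exchange, then $\GPerm^{[p]}(G)=\GPerm^{[p]}(G')$ for every odd prime $p$. \end{theorem}

\begin{proof} Let $G=\B(X,X')$. Introduce variables $a,a',y_1,\ldots,y_4$, and put
\[ (\lambda_1,\lambda_2,\lambda_3)=(1,a,-1-a),\qquad(\lambda_1',\lambda_2',\lambda_3')=(1,a',-1-a'). \]
Give the outer regions of $H_i$ the potentials
\begin{equation}\label{scalarchart}
(z_{i1},z_{i2},z_{i3},z_{i4})=(\lambda_iy_1,\ \lambda_iy_2,\ \lambda_i'y_3,\ \lambda_i'y_4).
\end{equation}
The three conditions in Lemma~\ref{flows} hold, because $\sum\lambda_i=\sum\lambda_i'=0$. With $u=y_1-y_2$ and $u'=y_3-y_4$ we have
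\[ u_1=u,\quad u_2=au,\quad u_1'=u',\quad u_2'=a'u',\quad w_1=y_4-y_1,\quad w_2=a'y_4-ay_1. \]
These equations can be solved rationally for $a,a',y_1,\ldots,y_4$, and their Jacobian is $\pm(a-a')uu'$. Write the values outside the tree of $X$ as $ut$, where $t$ is a list of $h_X$ variables, and those outside the tree of $X'$ as $u't'$. Together with the potentials $z_f$ of the bounded faces, we now have birational coordinates on the flows.

By Lemma~\ref{flows}, the product of the values on the edges of $X$ is $u^{|E(X)|}\xi_X(a,t)$ for a polynomial $\xi_X$ which depends only on the cap and its tree. The square of the total Jacobian contains $u^{2+2h_X}$, and $|E(X)|-2-2h_X=4-L$ by \eqref{counts}. The same is true for $X'$. Writing $F_i$ for the product of the values on the edges of $H_i$, we obtain
\begin{equation}\label{theta}
\theta_G=\frac{\xi_X(a,t)\,\xi_{X'}(a',t')}{(a-a')^2\,(da\,dt\,da'\,dt')^2}\cdot\frac{(uu')^{4-L}}{(dy_1\,dy_2\,dy_3\,dy_4)^2}\cdot\prod_{i=1}^3\frac{F_i}{\prod_{f}(dz_f)^2},
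\end{equation}
where $f$ runs over the bounded faces of $H_i$.

The same formula, with $X$ and $X'$ interchanged, holds for $G'=\B(X',X)$. Mark the variables for $G'$ with tildes, and substitute
\[ (\tilde a,\tilde t)=(a',t'),\qquad(\tilde a',\tilde t')=(a,t),\qquad \tilde y_j=\frac1{y_j},\qquad\tilde z_f=\frac{\lambda_i\lambda_i'}{z_f}\quad\text{for $f$ in $H_i$.} \]
This is birational, and it turns the first factor of \eqref{theta} for $G'$ into the first factor for $G$. Its Jacobian matrix is block triangular, so we may treat $a$ and $a'$ as constants in the other factors. Let $Y=y_1y_2y_3y_4$. Since $\tilde u\tilde u'=uu'/Y$ and $d\tilde y_j=-dy_j/y_j^2$, the second factor is multiplied by $Y^{L-4}Y^4=Y^L$.

By \eqref{scalarchart}, the outer potentials obey the same rule as the inner ones, that is, $\tilde z_{ij}=\lambda_i\lambda_i'/z_{ij}$. So the value on an edge of $H_i$ lying between regions of potentials $z$ and $z^*$ is multiplied by $-\lambda_i\lambda_i'/(zz^*)$. As the bounded faces have length four, and $\prod_jz_{ij}^{\ell_{ij}}=(\lambda_i\lambda_i')^{\ell_i}\prod_jy_j^{\ell_{ij}}$ in a balanced book,
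\[ \tilde F_i=\frac{(-\lambda_i\lambda_i')^{2b_i+\ell_i}\,F_i}{(\lambda_i\lambda_i')^{\ell_i}\prod_jy_j^{\ell_{ij}}\prod_fz_f^4},\qquad\prod_f(d\tilde z_f)^2=\frac{(\lambda_i\lambda_i')^{2b_i}}{\prod_fz_f^4}\prod_f(dz_f)^2. \]
The factor of \eqref{theta} belonging to $H_i$ is therefore multiplied by $(-1)^{\ell_i}\prod_jy_j^{-\ell_{ij}}$. Over the three pages this comes to $(-1)^{2L}Y^{-L}$, which cancels $Y^L$. Hence $\theta_{G'}$ is carried to $\theta_G$, and Proposition~\ref{birational} applies. \end{proof}

\subsection{Relation to Feynman periods}\label{periods}

Let $G$ have $n+1$ vertices and $2n$ edges, and give each edge $e$ a variable $\alpha_e$. For $s>0$ define
\[ \Psi_G=\sum_{\substack{T\text{ spanning}\\ \text{tree}}}\ \prod_{e\notin T}\alpha_e,\qquad \mathcal{P}_G(s)=\int_{\R_{>0}^{2n-1}}\left(\frac{\prod_e\alpha_e}{\Psi_G^2}\right)^{s}\Bigg|_{\alpha_1=1}\ \prod_{e\neq1}\frac{d\alpha_e}{\alpha_e}. \]
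The \emph{period} of $G$ is $\mathcal{P}_G(1)$, and $G$ is \emph{primitive} when this is finite. For a decompletion of a 4-regular graph $\Gamma$, this happens exactly when $\Gamma$ is internally 6-edge-connected \cite{BEK,Census}. We regard $\mathcal{P}_G(s)$ as the period in dimension $D=4s$.

For the rest of this subsection $s$ is a positive integer. All integrands take values in $[0,\infty]$, so we may change the order of integration without discussing convergence. For $z\in\R^D$ write $\|z\|=|z|^{D/2}$. A \emph{similarity} is a matrix $T=\rho O$ with $\rho>0$ and $O$ orthogonal, and we write $\|T\|=\rho^{D/2}$. Then $\|Tz\|=\|T\|\,\|z\|$ and $|\det T|=\|T\|^2$.

Suppose that the group $\R_{>0}$ acts on a space and preserves a measure $\mu$. Call a function $g\geq0$ a \emph{gauge} if $\int_0^\infty g(t\cdot x)\,dt/t=1$ for almost all $x$. The integral $\int g\,d\mu$ is the same for all gauges, since
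\[ \int g\,d\mu=\iint g(x)g^*(t\cdot x)\,\frac{dt}t\,d\mu=\iint g(t^{-1}\cdot x)g^*(x)\,\frac{dt}t\,d\mu=\int g^*\,d\mu. \]
The following is the standard momentum space form of the period (compare \cite{Census}). Here $d\phi$ is Lebesgue measure on $\R^D$-valued flows, in the coordinates given by any basis of the integer flows.

\begin{lem}\label{momentum} There is a constant $\kappa>0$, depending only on $n$ and $D$, such that for every gauge $g$ for the scaling of flows,
\[ \int\frac{g(\phi)\,d\phi}{\prod_e\|\phi_e\|}=\kappa\,\mathcal{P}_G(s). \]
\end{lem}

\begin{proof} Insert $\|\phi_e\|^{-1}=\frac1{(s-1)!}\int_0^\infty\alpha_e^s\exp(-\alpha_e|\phi_e|^2)\,d\alpha_e/\alpha_e$ for each edge. Apart from $g$, the resulting measure is invariant under $(\alpha,\phi)\mapsto(t^{-2}\alpha,t\phi)$. So we may replace $g$ by a gauge which depends only on $\alpha_1$. The integral over $\phi$ is now Gaussian, and equals $\pi^{nD/2}\Psi_G^{-2s}$ by the matrix-tree theorem. Rescaling the other $\alpha_e$ by $\alpha_1$ gives the result. \end{proof}

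For the page $H_i$, fix potentials $z_1,\ldots,z_4\in\R^D$ on the outer regions, and integrate over the potentials of the bounded faces:
\[ W_i(z_1,z_2,z_3,z_4)=\int\frac{\prod_fdz_f}{\prod_{e\in E(H_i)}\|\phi_e\|}. \]
Let $\iota z=z/|z|^2$ denote inversion in the unit sphere.

\begin{lem}\label{covariance} The function $W_i$ is invariant under translations. For a similarity $T$ and nonzero $z_1,\ldots,z_4$,
\begin{align*}
W_i(Tz_1,\ldots,Tz_4)&=\|T\|^{-\ell_i}\,W_i(z_1,\ldots,z_4),\\
W_i(\iota z_1,\ldots,\iota z_4)&=\prod_j\|z_j\|^{\ell_{ij}}\,W_i(z_1,\ldots,z_4).
\end{align*}
\end{lem}

\begin{proof} Apply the same transformation to each $z_f$. For $T$ we get the factor $\|T\|^{2b_i-|E(H_i)|}=\|T\|^{-\ell_i}$. For the inversion we use
\begin{equation}\label{inversion}
\|\iota z-\iota z^*\|=\frac{\|z-z^*\|}{\|z\|\,\|z^*\|},\qquad d(\iota z)=\frac{dz}{\|z\|^4}.
\end{equation}
Each bounded face has length four, so the powers of $\|z_f\|$ cancel. \end{proof}

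The scalars $a$ and $a'$ will be replaced by matrices. Fix an orthogonal $D\times D$ matrix $J_0$ with $J_0^2=-I$. Let $J$ range over its orthogonal conjugates, with the conjugation invariant probability measure $dJ$. Let $\mathcal{A}$ be the set of matrices
\[ A=\sigma I+\tau J\quad(\sigma\in\R,\ \tau>0),\qquad\text{with}\qquad dA=\operatorname{vol}(S^{D-2})\,\tau^{D-2}\,d\sigma\,d\tau\,dJ. \]
Since $J^T=-J$, both $A$ and $-I-A$ are similarities. Since $-J_0$ is conjugate to $J_0$, transposition preserves $\mathcal{A}$ and its measure, and it fixes $\sigma$ and $\tau$. For $u\neq0$, the vector $Ju$ is uniformly distributed on the sphere of radius $|u|$ in $u^\perp$. Cylindrical coordinates about $u$ therefore give, for any measurable $\varphi\geq0$,
\begin{equation}\label{cylinder}
\int_{\R^D}\varphi(v)\,dv=\|u\|^2\int_{\mathcal{A}}\varphi(Au)\,dA.
\end{equation}

Given $A,A'\in\mathcal{A}$, put $(\Lambda_1,\Lambda_2,\Lambda_3)=(I,A,-I-A)$ and $(\Lambda_1',\Lambda_2',\Lambda_3')=(I,A',-I-A')$. Define
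\[ \mathcal{K}(A,A')=\int g(y)\,\big(\|y_1-y_2\|\,\|y_3-y_4\|\big)^{L-4}\prod_{i=1}^3W_i(\Lambda_iy_1,\Lambda_iy_2,\Lambda_i'y_3,\Lambda_i'y_4)\,dy, \]
where $y\in(\R^D)^4$ and $g$ is a gauge for the scaling of $y$. Scaling by $t$ multiplies the measure against which $g$ is integrated by $t^{D/2}$ to the power $2(L-4)-2L+8=0$. So the choice of $g$ does not matter.

\begin{prop}\label{kernel} If $A-A'$ is invertible, then $\mathcal{K}(A,A')=\mathcal{K}(A'^T,A^T)$. \end{prop}

\begin{proof} Write $S_i=\Lambda_i^T$ and $S_i'=\Lambda_i'^T$. Substitute $\iota y_j$ for each $y_j$. A similarity $\Lambda$ satisfies $\Lambda\,\iota y=\iota\big((\Lambda^T)^{-1}y\big)$. So by Lemma~\ref{covariance}, and since the book is balanced, the factor belonging to $H_i$ becomes
\[ \prod_j\|y_j\|^{\ell_{ij}}\cdot\big(\|S_i\|\,\|S_i'\|\big)^{-\ell_i}\,W_i(S_i^{-1}y_1,S_i^{-1}y_2,S_i'^{-1}y_3,S_i'^{-1}y_4). \]
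By \eqref{inversion}, the total power of each $\|y_j\|$ in the integral is $L+(4-L)-4=0$. Also $g(\iota y_1,\ldots,\iota y_4)$ is again a gauge. Hence the integral defining $\mathcal{K}(A,A')$ is unchanged if, for every $i$, we replace the factor belonging to $H_i$ by
\begin{equation}\label{inverted}
\big(\|S_i\|\,\|S_i'\|\big)^{-\ell_i}\,W_i(S_i^{-1}y_1,S_i^{-1}y_2,S_i'^{-1}y_3,S_i'^{-1}y_4).
\end{equation}

If $S_i$ and $S_i'$ commuted, we could finish by applying $S_iS_i'$ to the four arguments. In general we claim that there is a single orthogonal matrix $O$ with
\begin{equation}\label{intertwine}
O\,S_i^{-1}S_i'=S_i'S_i^{-1}\,O\qquad\text{for } i=1,2,3.
\end{equation}
Let $\Delta=(A'-A)^T$. Then $S_i'=S_i+\epsilon_i\Delta$ with $(\epsilon_1,\epsilon_2,\epsilon_3)=(0,1,-1)$, and so
\[ \Delta\,S_i^{-1}S_i'=\Delta+\epsilon_i\Delta S_i^{-1}\Delta=S_i'S_i^{-1}\,\Delta. \]
Now $S_i^{-1}S_i'=\rho V$ and $S_i'S_i^{-1}=\rho V'$ for orthogonal matrices $V,V'$ and the same scalar $\rho$. From $\Delta V=V'\Delta$ we get $V^T\Delta^T\Delta V=\Delta^T\Delta$. Thus $V$ commutes with $\Delta^T\Delta$, and hence with $(\Delta^T\Delta)^{-1/2}$. The orthogonal matrix $O=\Delta(\Delta^T\Delta)^{-1/2}$ therefore satisfies \eqref{intertwine}.

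Substitute $Oy_j$ for each $y_j$, and let $T_i=S_iO^{-1}S_i'$. This is a similarity with $\|T_i\|=\|S_i\|\,\|S_i'\|$. We have $T_iS_i'^{-1}O=S_i$ directly, and $T_iS_i^{-1}O=S_i'$ by \eqref{intertwine}. By Lemma~\ref{covariance}, the expression \eqref{inverted} becomes
\[ W_i(S_i'y_1,S_i'y_2,S_iy_3,S_iy_4), \]
which is the factor belonging to $H_i$ in $\mathcal{K}(A'^T,A^T)$. The rest of the integrand changes only in the choice of gauge. \end{proof}

\begin{theorem}\label{periodthm} If $G$ and $G'$ differ by an exchange, then $\mathcal{P}_G(s)=\mathcal{P}_{G'}(s)$ in $(0,\infty]$ for every positive integer $s$. In particular, $G$ and $G'$ have equal periods. \end{theorem}

\begin{proof} Let $G=\B(X,X')$. We evaluate the integral of Lemma~\ref{momentum} in the coordinates of Lemma~\ref{flows}, with a gauge that depends only on $|u_1|$.

Integrating over the bounded faces produces $W_1W_2W_3$. Integrating the factors for the edges of $X$ over the values outside its tree produces a function $C_X(u_1,u_2)$. By \eqref{counts}, it satisfies $C_X(Tu_1,Tu_2)=\|T\|^{L-6}C_X(u_1,u_2)$ for every similarity $T$. Up to a similarity, the pair $(u,Au)$ is determined by $\sigma$ and $\tau$. Hence
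\[ C_X(u,Au)=\|u\|^{L-6}\,\eta_X(A) \]
for a function $\eta_X$ with $\eta_X(A^T)=\eta_X(A)$. The same holds for $X'$.

Use \eqref{cylinder} to put $u_2=Au_1$ and $u_2'=A'u_1'$. The symmetric part of $A-A'$ is $(\sigma-\sigma')I$, so $A-A'$ is invertible for almost all pairs. For such a pair, make the linear substitution
\[ u_1=y_1-y_2,\qquad u_1'=y_3-y_4,\qquad w_1=y_4-y_1,\qquad w_2=A'y_4-Ay_1, \]
whose Jacobian has absolute value $|\det(A-A')|$. Up to a translation, the outer potentials of $H_i$ are now $(\Lambda_iy_1,\Lambda_iy_2,\Lambda_i'y_3,\Lambda_i'y_4)$. Therefore
\[ \kappa\,\mathcal{P}_G(s)=\iint\eta_X(A)\,\eta_{X'}(A')\,|\det(A-A')|\,\mathcal{K}(A,A')\,dA\,dA'. \]
The map $(A,A')\mapsto(A'^T,A^T)$ preserves the measure and $|\det(A-A')|$, and by Proposition~\ref{kernel} it preserves $\mathcal{K}$. It turns $\eta_X(A)\eta_{X'}(A')$ into $\eta_{X'}(A)\eta_X(A')$. The right side is thus symmetric in $X$ and $X'$. \end{proof}

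\subsection{Decompleted $4$-regular graphs}

We now give a family of exchanges which stay inside $\phi^4$ theory. Let $\B_0$ be the book of Figure~\ref{pages}, with top $x_3$ and bottom $c$. Its first page is the 4-cycle $d\,x_1\,c\,x_1'$ together with the edge $x_3d$. Its second page is the path $x_3\,x_2'\,x_2\,c$, and its third is the path $x_3\,x_3'\,c$. The margin lengths are
\[ (\ell_{ij})=\begin{bmatrix}2&1&1&2\\2&1&2&1\\0&2&1&1\end{bmatrix}, \]
so $\B_0$ is balanced with $L=4$. Let $Z$ be obtained from $\B_0$ by adding a vertex $\infty$ adjacent to $d$ and $x_3'$.

\begin{definition} A \emph{plug} is a graph $U$ with four terminals $v_1,v_2,v_3,v_4$ of degrees $2,2,1,1$, in which all other vertices have degree four and $U-v_4$ is connected. Given plugs $U$ and $U'$, form $\Gamma(U,U')$ from $Z$ by attaching the terminals of $U$ to $x_1,x_2,x_3,\infty$, and those of $U'$ to $x_1',x_2',x_3',\infty$, in this order. \end{definition}

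\begin{prop}\label{plugs} For any plugs $U$ and $U'$, the graphs $\Gamma(U,U')$ and $\Gamma(U',U)$ are 4-regular, and their decompletions at $\infty$ differ by an exchange. \end{prop}

\begin{proof} In $Z$, the vertices $c$ and $d$ have degree four, $x_3$ and $x_3'$ have degree three, and the other five have degree two. So both graphs are 4-regular. If $U$ has $m$ vertices besides its terminals, then $U-v_4$ has $m+3$ vertices and $2m+2$ edges, and is a cap for $\B_0$. Finally, $\Gamma(U,U')-\infty=\B_0(U-v_4,U'-v_4)$. \end{proof}

Let $U_0$ be the plug consisting of the edge $v_1v_2$ and one further vertex adjacent to all four terminals. Let $U_1$ be the path $v_3v_1v_2v_4$, and let $U_2$ be the path $v_3v_2v_1v_4$.

\begin{corollary}\label{eightloops} The graphs $P_{8,30}$ and $P_{8,36}$ have decompletions which differ by an exchange, and so do $P_{8,31}$ and $P_{8,35}$. In each pair the periods are equal, and so are the extended graph permanents. \end{corollary}

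\begin{proof} As explained in Appendix~\ref{fourgraphs},
\begin{align*}
\Gamma(U_0,U_2)&=P_{8,30},&\Gamma(U_2,U_0)&=P_{8,36},\\
\Gamma(U_0,U_1)&=P_{8,31},&\Gamma(U_1,U_0)&=P_{8,35}.
\end{align*}
Apply Proposition~\ref{plugs} and Theorems~\ref{permthm} and~\ref{periodthm}. The choice of decompletion does not affect the period \cite{Census}, nor, up to the choice of orientation, the extended graph permanent \cite{Crump}. \end{proof}

\section{A connection to spanning tree partitions}\label{trees}

Theorem~\ref{periodthm} holds in infinitely many dimensions, and this has purely combinatorial consequences. Let $G$ be primitive with $2n$ edges, and let $m=2n-1$. Setting $\alpha_1=1$, we obtain a Laurent polynomial
\[ Q_G=\frac{\Psi_G^2}{\prod_e\alpha_e} \]
in $m$ variables with positive integer coefficients, and $\mathcal{P}_G(s)=\int Q_G^{-s}\,d\alpha/\alpha$. The \emph{Hepp bound} $\mathcal{H}(G)$ of \cite{Hepp} is the same integral at $s=1$, with $Q_G$ replaced by the largest of its monomials, taken without coefficients. Let $N_r(G)$ be the constant term of $Q_G^{\,r}$. It counts the lists of $2r$ spanning trees which use every edge exactly $r$ times.

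We need the following results. Here $\Gamma^{[r]}$ is $\Gamma$ with each edge replaced by $r$ parallel edges, $\mathsf{M}$ is the Martin invariant, and $(\mathsf{M}(\Gamma^{[r]}))_{r\geq1}$ is the Martin sequence. The residue $c_2^{(p)}(G)$ is the number of zeros of $\Psi_G$ over $\F_p$, divided by $p^2$, modulo $p$.

\begin{theorem}[Panzer and Yeats {\cite[Section~1]{PY}}]\label{martin} Let $G$ be a decompletion of a 4-regular graph $\Gamma$ with at least six vertices.
\begin{enumerate}
\item The number of partitions of $E(G^{[r]})$ into $2r$ spanning trees is $\mathsf{M}(\Gamma^{[r]})$.
\item If $p=2r+1$ is prime, then $\mathsf{M}(\Gamma^{[r]})\equiv(-1)^{|V(\Gamma)|-1}\GPerm^{[p]}(G)^2\pmod p$.
\item For every prime $p$, we have $c_2^{(p)}(G)\equiv\mathsf{M}(\Gamma^{[p-1]})/(3p)\pmod p$.
\end{enumerate}
\end{theorem}

Distributing the $r$ copies of each edge among the $r$ trees which use it, we may rewrite the first statement as
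\begin{equation}\label{martincount}
(2r)!\,\mathsf{M}(\Gamma^{[r]})=r!^{2n}\,N_r(G).
\end{equation}

The next lemma says that the highest poles of the Feynman integral are products of the Hepp bound and these counts. This was announced by Panzer, as part of work in progress with Brown \cite{Talk}. We include a proof because we know of no published one.

\begin{lem}\label{poles} If $G$ is primitive, then $\mathcal{P}_G(s)$ converges for $\operatorname{Re}s>0$ and extends meromorphically to the plane. For every integer $r\geq0$,
\[ \lim_{s\to-r}(s+r)^m\,\mathcal{P}_G(s)=\mathcal{H}(G)\,N_r(G). \]
Moreover, $Q_G\geq1$ on $\R_{>0}^m$. \end{lem}

\begin{proof} The origin lies in the interior of the Newton polytope of $Q_G$. Otherwise, in logarithmic coordinates, $Q_G$ would be bounded on a half-infinite tube, and $\mathcal{P}_G(1)$ would be infinite. In particular, at each point some monomial of $Q_G$ is at least $1$, so $Q_G\geq1$.

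Refine the normal fan of the polytope to a fan in which each maximal cone is spanned by a lattice basis \cite[Section~2.6]{Fulton}. Each maximal cone corresponds, by an invertible monomial substitution, to the cube $t\in(0,1]^m$, with $d\alpha/\alpha=dt/t$. On this cube the largest monomial is $t^{-\omega}$ for some positive integers $\omega_1,\ldots,\omega_m$. Moreover $Q_G=t^{-\omega}q(t)$, where $q$ is a polynomial with nonnegative coefficients and $q(0)>0$. The cone contributes $1/(\omega_1\cdots\omega_m)$ to $\mathcal{H}(G)$, and it contributes
\[ \int_{(0,1]^m}q(t)^{-s}\prod_jt_j^{s\omega_j-1}\,dt \]
to $\mathcal{P}_G(s)$. This converges for $\operatorname{Re}s>0$.

For $\varphi$ smooth on $[0,1]$, subtracting a Taylor polynomial shows that
\[ \int_0^1t^{\nu-1}\varphi(t)\,dt-\sum_{k<k_0}\frac{\varphi^{(k)}(0)}{k!\,(\nu+k)} \]
extends holomorphically to $\operatorname{Re}\nu>-k_0$. The function $q^{-s}$ is smooth on the closed cube and entire in $s$, so we may do this in each variable in turn. This gives the meromorphic extension. At $s=-r$ the variable $t_j$ produces at most a simple pole, from the term $k=r\omega_j$. The coefficient of $(s+r)^{-m}$ is therefore the coefficient of $t^{r\omega}$ in $q^r$, divided by $\omega_1\cdots\omega_m$. That coefficient of $q^r$ is $N_r(G)$, whichever cone we are in. Summing over the cones completes the proof. \end{proof}

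\begin{theorem}\label{transfer} Let $G$ and $G'$ be primitive, and suppose that $\mathcal{P}_G(s)=\mathcal{P}_{G'}(s)$ for every positive integer $s$. Then $G$ and $G'$ have equally many edges, $\mathcal{H}(G)=\mathcal{H}(G')$, and $N_r(G)=N_r(G')$ for all $r$.

If they are decompletions of 4-regular graphs on at least six vertices, then they also have the same Martin sequence, the same $c_2$ invariant at every prime, and the same graph permanent. \end{theorem}

\begin{proof} Push the finite measure $Q_G^{-1}\,d\alpha/\alpha$ forward along the function $1/Q_G$. By Lemma~\ref{poles} we get a measure on $[0,1]$, whose moments are $\mathcal{P}_G(1),\mathcal{P}_G(2),\ldots$. A finite measure on $[0,1]$ is determined by its moments, so $G$ and $G'$ give the same measure. Hence $\mathcal{P}_G(s)=\mathcal{P}_{G'}(s)$ for all real $s\geq1$, and the two meromorphic functions coincide.

By Lemma~\ref{poles}, the order of the pole at $s=0$ determines the number of edges, and its leading coefficient is the Hepp bound. As this is positive, the limit at $s=-r$ then determines $N_r$. The last statement follows from \eqref{martincount} and Theorem~\ref{martin}. \end{proof}

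Together with Theorem~\ref{periodthm}, this gives the remaining part of the main theorem.

\begin{corollary}\label{allinvariants} Primitive graphs which differ by an exchange have the same Hepp bound and the same numbers $N_r$. If they are decompletions of 4-regular graphs on at least six vertices, then they have the same Martin sequence and the same $c_2$ invariant at every prime. \end{corollary}

\begin{rem} By Corollaries~\ref{eightloops} and~\ref{allinvariants},
\[ \mathsf{M}\big(P_{8,30}^{[r]}\big)=\mathsf{M}\big(P_{8,36}^{[r]}\big)\qquad\text{and}\qquad\mathsf{M}\big(P_{8,31}^{[r]}\big)=\mathsf{M}\big(P_{8,35}^{[r]}\big) \]
for every $r$, which answers the question of \cite{PY}. We do not have a bijective proof of these equalities. We have also not determined how many of the unexplained coincidences at nine or more loops are exchanges. \end{rem}

\appendix
\section{The four eight-loop graphs}\label{fourgraphs}

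Number the vertices $x_1,x_2,x_3,x_1',x_2',x_3',c,d,\infty$ as $1,\ldots,9$, and let $0$ be the vertex of $U_0$ which is not a terminal. All four graphs contain the fourteen edges
\[ 12,\ 17,\ 18,\ 25,\ 27,\ 35,\ 36,\ 38,\ 45,\ 47,\ 48,\ 67,\ 69,\ 89. \]
Their other six edges are as follows.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
graph & remaining edges & name in \cite{Census}\\ \hline
$\Gamma(U_0,U_2)$ & $01,\ 02,\ 03,\ 09,\ 49,\ 56$ & $P_{8,30}$\\ \hline
$\Gamma(U_2,U_0)$ & $04,\ 05,\ 06,\ 09,\ 19,\ 23$ & $P_{8,36}$\\ \hline
$\Gamma(U_0,U_1)$ & $01,\ 02,\ 03,\ 09,\ 46,\ 59$ & $P_{8,31}$\\ \hline
$\Gamma(U_1,U_0)$ & $04,\ 05,\ 06,\ 09,\ 13,\ 29$ & $P_{8,35}$\\ \hline
\end{tabular}
\end{center}

The names can be checked without drawings. The census \cite{Census} lists, for each graph, the order of its automorphism group and its \emph{ancestor}, which is obtained by reducing pairs of triangles with a common edge. In the first and third graphs, the edge $12$ lies in the triangles $012$ and $127$. The reduction replaces $1$ and $2$ by a single vertex $w$ adjacent to $0,5,7,8$, and adds the edge $07$.

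For the first graph the result is the circulant $C^9_{1,3}=P_{7,11}$, with its vertices in the cyclic order $w,8,3,0,9,6,7,4,5$. Reversing a reduction requires a choice of a triangle and one of its vertices, and in $C^9_{1,3}$ all such choices are equivalent. So the first graph is the unique eight-loop graph which reduces to $P_{7,11}$, namely $P_{8,30}$.

For the third graph the result is $P_{7,8}$, which has $16$ automorphisms and whose only triangles, $w07$ and $467$, share a vertex. There are two ways to reverse the reduction, and they give graphs with eight and four automorphisms. Ours has four, generated by $(3\,9)$ and $(1\,2)(5\,8)$, so it is $P_{8,31}$.

The second graph is the pentagon $1,2,5,0,9$ with a triangle on each side, whose five tips are joined in a pentagram. The fourth is the octagon $7,6,3,5,2,9,8,4$ with its four long diagonals, whose vertices are joined alternately to $1$ and $0$. In neither do two triangles share an edge, so neither is isomorphic to its partner. By Proposition~\ref{plugs}, Theorem~\ref{periodthm} and Corollary~\ref{allinvariants}, each has a primitive decompletion with the same Hepp bound as its partner. In the computations of \cite{Hepp}, the only other eight-loop graph with the Hepp bound of $P_{8,30}$ is $P_{8,36}$, and the only other one with the Hepp bound of $P_{8,31}$ is $P_{8,35}$. This fixes the two remaining names.

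\end{document}
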